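\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\susp}{\Sigma}
\newcommand{\betti}{\mathbf{b}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hyp}{\mathcal{H}}
\newcommand{\fam}{\mathcal{T}}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{Betti numbers of independence complexes and disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest total Betti number of the independence complex of a graph with at most $k$ disjoint cycles is $k^{\Theta(k)}$, as conjectured by A. Engstr\"om. We also prove that every graph of large girth and bounded degrees, all at least three, has an induced subgraph whose independence complex has exponentially large Euler characteristic. This yields a converse to the known upper bound in terms of the decycling number.
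\end{abstract}
\maketitle

\section{Introduction}

The independent sets of a finite graph $G$ form a simplicial complex $\ind(G)$. Two basic measures of its complexity are the total Betti number, taken over any fixed field, and the alternating number of faces:
$$\betti(G)=\sum_{i\geq -1}\dim\widetilde{H}_i(\ind(G)),\qquad Z(G)=\sum_{A\in\ind(G)}(-1)^{|A|}.$$
The second one is the reduced Euler characteristic up to sign, so $|Z(G)|\leq\betti(G)$. In the supersymmetric hard-core model these are the number of ground states and the Witten index, see \cite{HS}. We ask how large they can be if $G$ has few disjoint cycles, or no short ones.

Upper bounds usually come from the cofibre sequence
$$\ind(G\setminus N[v])\hookrightarrow\ind(G\setminus v)\hookrightarrow\ind(G).$$
It implies that $\betti(G)\leq 1$ for forests and, more generally, that
\begin{equation}
\label{eq:decycling}
\betti(G)\leq 2^{\tau(G)},
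\end{equation}
where the \emph{decycling number} $\tau(G)$ is the least number of vertices meeting all cycles of $G$ \cite{Eng1}. Exponential lower bounds are known for certain lattices \cite{Ada3}, but those graphs have linearly many disjoint cycles. Our aim is to produce a lot of homology without them.

Section \ref{sect:tools} contains two tools: a reduction of independence complexes by edge insertions and removals, and a lower bound for $|Z|$ which comes from Chebyshev polynomials. In Section \ref{sect:girth} we combine them to get the following.

\begin{theorem}
\label{thm:girth}
For every $\Delta\geq 3$ there are $g$ and $c>0$ such that every $n$-vertex graph of girth at least $g$, with all degrees between $3$ and $\Delta$, has an induced subgraph $F$ with $|Z(F)|\geq 2^{cn}$.
\end{theorem}

In Section \ref{sect:applications} we deduce that the exponent in \eqref{eq:decycling} has the right order for \emph{every} graph, once subgraphs and subdivisions are allowed.

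\begin{theorem}
\label{thm:converse}
There is an absolute constant $c>0$ such that every graph $H$ has a subgraph, some subdivision $G$ of which satisfies $|Z(G)|\geq 2^{c\tau(H)}$.
\end{theorem}

Our main result concerns the function
$$\beta(k)=\max\{\betti(G)~:~\nu(G)\leq k\},$$
where $\nu(G)$ is the largest number of vertex-disjoint cycles in $G$. It was studied by Engstr\"om \cite{Eng2} in connection with the conjectures of Kalai and Meshulam on Betti numbers and chromatic numbers. He proved
\begin{equation}
\label{eq:engstrom}
4^k\leq\beta(k)\leq\Big(\frac{1+\sqrt5}{2}\Big)^{(2+o(1))k\log_2k},
\end{equation}
with the lower bound given by $k$ disjoint copies of $K_5$. Related upper bounds for hypergraphs are due to Kim \cite{Kim}. Engstr\"om conjectured in \cite[Section 3]{Eng2} that the true exponent in \eqref{eq:engstrom} has order $k\log k$. We confirm this.

\begin{theorem}
\label{thm:main}
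For every sufficiently large $k$ there is a bipartite graph $G$ of maximum degree at most $3$ with $\nu(G)\leq k$ and $|Z(G)|\geq k^{k/25}$. Hence, by \eqref{eq:engstrom}, for large $k$ we have
$$k^{0.04k}\leq\beta(k)\leq k^{1.39k}.$$
\end{theorem}

The order of the exponent already follows from Theorem \ref{thm:converse}, but with a tiny constant. The proof of Theorem \ref{thm:main} occupies Section \ref{sect:cubic} and does not use Sections \ref{sect:girth} and \ref{sect:applications}. It follows the suggestion, made in \cite{Eng2}, to look at the Euler characteristic for random graphs. We show that the mean of $Z$ over random cubic graphs grows exponentially, and that the graphs with many disjoint cycles are too rare to be responsible for this.

\section{Notation}
\label{sect:notation}

Graphs are finite and simple. Multigraphs may have loops and parallel edges, which count as cycles of length $1$ and $2$. A loop contributes $2$ to the degree. We write $N[v]$ for the set consisting of $v$ and its neighbours, $G\setminus W$ for the result of deleting the vertices in $W$, and $\susp$ for the unreduced suspension. The \emph{ball} of radius $r$ around $v$ is the subgraph induced by the vertices at distance at most $r$ from $v$.

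The empty set is independent, so $Z=1$ for the graph with no vertices. The function $Z$ is multiplicative under disjoint unions and vanishes on graphs with an isolated vertex. If $\ind(G)\simeq\susp\,\ind(G')$ then $Z(G)=-Z(G')$.

A hypergraph $\hyp$ is a finite vertex set with a list of nonempty subsets, called edges, in which repetitions are allowed. A vertex set is \emph{independent} if it contains no edge. We denote by $i(\hyp)$ the number of independent sets and by $\alpha(\hyp)$ their largest size. For a vertex set $W$ let $B_\hyp(W)$ be the bipartite incidence graph between $W$ and the edges of $\hyp$ contained in $W$.

\section{Expansions and Chebyshev polynomials}
\label{sect:tools}

We need two consequences of the cofibre sequences for edge and vertex removals. Following \cite{Ada1}, call an edge $uv$ of $G$ \emph{isolating} if $G\setminus(N[u]\cup N[v])$ has an isolated vertex. Deleting such an edge preserves the homotopy type of $\ind(G)$ \cite[Prop.~3.4]{Ada1}. Moreover, if $v$ is the neighbour of a vertex of degree $1$ then $\ind(G)\simeq\susp\,\ind(G\setminus N[v])$ \cite[Cor.~5.3]{Ada1}.

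The next lemma is \cite[Lemma 2.1]{Eng3}, which extends a result of Csorba \cite{Cso}. Isolating edges give a short proof.

\begin{lemma}
\label{lem:contract}
Let $a,b,c,d$ be an induced path in $G$ in which $b$ and $c$ have degree $2$ in $G$. If $G'$ is obtained by contracting this path to one vertex then $\ind(G)\simeq\susp\,\ind(G')$.
\end{lemma}
\begin{proof}
Let $y\neq c$ be a neighbour of $d$. Insert the edge $ay$ if it is absent. It is isolating, since removing $N[a]\cup N[y]$ isolates $c$. Now the edge $dy$ is isolating, since removing $N[d]\cup N[y]$ isolates $b$, and we delete it. When this has been done for all $y$, the only neighbour of $d$ is $c$, and the removal of $N[c]$ leaves $G'$.
\end{proof}

\begin{example}
\label{ex:subdivide}
Replacing an edge by a path of length $1$ modulo $3$ does not change $|Z|$. In particular, a cycle of length divisible by $3$ has $|Z|=|Z(K_3)|=2$.
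\end{example}

\begin{definition}
A \emph{stretched tree} is obtained from a tree by replacing each edge with a path of length $3$. The original vertices are its \emph{nodes}. An \emph{expansion} of a graph $B$ consists of disjoint stretched trees $T_v$, $v\in V(B)$, together with one edge from a node of $T_u$ to a node of $T_v$ for each edge $uv$ of $B$.
\end{definition}

Contracting the paths of length $3$ in the trees one at a time we get:

\begin{corollary}
\label{cor:expansion}
If $F$ is an expansion of $B$ then $\ind(F)$ is homotopy equivalent to an iterated suspension of $\ind(B)$. In particular $|Z(F)|=|Z(B)|$.
\end{corollary}

The second tool supplies graphs $B$ with large $|Z(B)|$. It relies on the extremal property of Chebyshev polynomials \cite{Riv}: if a real polynomial $Q$ of degree at most $d$ satisfies $|Q|\leq 1$ on $[-1,1]$, then $|Q(x)|\leq(2x)^d$ for $x\geq1$. The use of such estimates for alternating sums is familiar from the work of Linial and Nisan \cite{LN}.

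\begin{lemma}
\label{lem:chebyshev}
Every hypergraph $\hyp$ has a vertex set $W$ with
$$|Z(B_\hyp(W))|\geq 6^{-\alpha(\hyp)}\,i(\hyp).$$
\end{lemma}
\begin{proof}
Let $z(W)$ be the sum of $(-1)^{|S|}$ over the independent sets $S\subset W$ of $\hyp$. Group the independent sets of $B_\hyp(W)$ according to their intersection $A$ with $W$. A group contributes $(-1)^{|A|}$ to $Z$ if $A$ meets every edge contained in $W$, and $0$ otherwise. Putting $S=W\setminus A$ we get $|Z(B_\hyp(W))|=|z(W)|$.

Include each vertex in $W$ independently with probability $t$. The expectation of $z(W)$ is
$$P(t)=\sum_{S\ \mathrm{independent}}(-t)^{|S|},$$
so $|P|\leq\max_W|z(W)|$ on $[0,1]$. The polynomial $P$ has degree $\alpha(\hyp)$ and $P(-1)=i(\hyp)$. It remains to apply the extremal property to $Q(x)=P((1-x)/2)$ at $x=3$.
\end{proof}

\section{Graphs of large girth}
\label{sect:girth}

We will find, in a graph of large girth, an induced expansion of the incidence graph of a random $3$-uniform hypergraph. This is in the spirit of the random constructions of induced subdivisions in \cite{KO}. Here we must also control lengths modulo $3$ and the independence number of the hypergraph.

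A \emph{dart} is an edge with a chosen direction. For use in Section \ref{sect:applications} we prove a version of Theorem \ref{thm:girth} which tolerates some short cycles.

\begin{proposition}
\label{prop:robust}
For every $\Delta\geq3$ there are positive integers $\ell,n_0$ and a constant $c>0$ with the following property. Let $G$ be a multigraph with $n\geq n_0$ vertices and all degrees between $3$ and $\Delta$. Call a dart \emph{clean} if the ball of radius $2\ell$ around its head is a tree. If at least half of the darts are clean, then $G$ has a simple induced subgraph $F$ with $|Z(F)|\geq2^{cn}$.
\end{proposition}

A ball of radius $2\ell$ which is not a tree contains a cycle of length at most $4\ell+1$. Therefore Theorem \ref{thm:girth} follows with $g=\max(4\ell+2,n_0)$.

We first describe the building blocks. Let $h\geq1$ be an integer, to be chosen later, and put
$$\ell=6h+1,\qquad R=4^h.$$
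Fix a cyclic order of the half-edges at each vertex. If a dart $e$ enters a vertex through some half-edge, let $\sigma_j(e)$, for $j=1,2$, be the dart which leaves that vertex through the half-edge $j$ places further on. Both $\sigma_1$ and $\sigma_2$ are permutations of the darts. Since all degrees are at least $3$, the darts $\sigma_1(e)$, $\sigma_2(e)$ and the reverse of $e$ are distinct.

A \emph{route} is a walk $v_0,\ldots,v_\ell$ with darts $e_1,\ldots,e_\ell$ such that $e_{j+1}\in\{\sigma_1(e_j),\sigma_2(e_j)\}$ for the $2h$ \emph{free} indices
$$j\in\{3,6,\ldots,3h\}\cup\{3h+1,3h+4,\ldots,6h-2\},$$
and $e_{j+1}=\sigma_1(e_j)$ for all other $j$. We call $e_{3h+1}$ its \emph{middle} dart. Routes never backtrack. For any dart $e$ and any position $j$ there are exactly $R$ routes with $e_j=e$.

A \emph{tripod} is a set of three routes which have the same first dart and whose last darts are clean. These last darts are its \emph{ends}. We identify a tripod with the union of its routes when speaking of vertices and edges. It lies in the ball of radius $2\ell$ around the head of any of its ends, so it is a tree and its ends are distinct.

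\begin{lemma}
\label{lem:tripods}
Suppose that a family $\fam$ of tripods satisfies the following conditions.
\begin{itemize}
\item[a)] The three middle darts of each tripod are distinct.
\item[b)] If two tripods have a common end, their routes to that end have different middle darts.
\item[c)] Two tripods with no common end are at distance at least $2$ in $G$.
\end{itemize}
Then the union of $\fam$ is an induced subgraph of $G$, and it is an expansion of the incidence graph between $\fam$ and the set of all ends of members of $\fam$.
\end{lemma}
\begin{proof}
By a), deleting the three middle edges splits a tripod into a \emph{core}, which contains $v_0$, and three \emph{legs} of the form $v_{3h+1},\ldots,v_\ell$, one for each end.

Suppose that distinct $T,T'\in\fam$ have a common end $x$. Both lie in the ball of radius $2\ell$ around the head of $x$, which we view as a tree rooted at that head. Being connected, $T\cup T'$ is an induced subgraph. Each of $T,T'$ consists of its leg at $x$, which reaches depth $3h$, the adjoining middle edge, and a part hanging below that edge. By b) the two middle edges are different. Hence $T$ and $T'$ meet only in their legs at $x$.

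Together with c) this shows that the union of $\fam$ is induced, and that its vertex set is partitioned into the cores and the sets $V_x$, where $V_x$ is the union of all legs at $x$. The only edges between different parts are the middle edges, one for each incidence of a tripod and an end.

All parts are trees. Routes can diverge, whether traced forwards or backwards, only at free indices. It follows that a core is a stretched tree with nodes $v_0,v_3,\ldots,v_{3h}$ on each of its routes, and $V_x$ is a stretched tree with nodes $v_{3h+1},v_{3h+4},\ldots,v_\ell$ on each of its legs. The middle edges join nodes, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:robust}]
Fix $0<a<1$ so small that $\Lambda=\ln(e/a)$ is at least $32\cdot192^2$, and put $D=4/a$ and $\lambda=32\Lambda/a^2$. Then
\begin{equation}
\label{eq:constants}
\ln(8\sqrt\lambda)\geq\Lambda\geq192\sqrt{32\Lambda}=192\,a\sqrt\lambda.
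\end{equation}
Let $M\geq3n$ be the number of darts and set
$$p=\frac DR,\qquad q=\frac{6\lambda}{D^2R},\qquad N=pM.$$
We will take $h$ large in terms of $\Delta$, in particular so that $p,q<1$. After that we take $n_0$ large, which makes $N$ as large as we wish.

Form a set $X$ by including each clean dart independently with probability $p$. Independently of this and of each other, mark the tripods with probability $q$. A tripod is \emph{active} if it is marked and its ends are in $X$. We have $|X|\geq N/3$ with probability tending to $1$ as $N\to\infty$. The expected number of active tripods is at most
$$\tfrac16MR^3p^3q=\lambda N,$$
so with probability at least $3/4$ there are at most $4\lambda N$ of them.

\medskip
\textbf{Large sets contain active tripods.} Let $S$ be a set of $s=\lceil aN\rceil$ clean darts. For a dart $e$ let $d(e)$ be the number of routes which start with $e$ and end in $S$. Then $\sum_e d(e)=Rs$, so the average of $d(e)$ over all darts is at least $aD=4$. By convexity, the number of tripods with all ends in $S$ is
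$$\sum_e\binom{d(e)}{3}\geq\frac16\sum_e\max(d(e)-2,0)^3\geq\frac{4M}{3}.$$
The probability that none of them is marked is at most $\exp(-4qM/3)=\exp(-4a\Lambda N)$. On the other hand, for $aN\geq1$ the expected number of $s$-subsets of $X$ is at most
$$\binom Msp^s\leq(eN/s)^s\leq\exp(2a\Lambda N).$$
So, with probability tending to $1$, every $s$-subset of $X$ contains the ends of an active tripod.

\medskip
\textbf{Collisions are rare.} Call an active tripod \emph{bad} if it violates a) of Lemma \ref{lem:tripods}, or if it violates b) or c) together with another active tripod. In this step the implied constants depend only on $\Delta$.

Two routes of a tripod with the same middle dart agree up to that dart. Hence at most $MR^2\sqrt R$ tripods violate a), and the expected number of active ones among them is $O(N/\sqrt R)$.

Now condition on a given tripod $T$ being active. A tripod $T'$ which violates b) with $T$ has a route agreeing with one of the routes of $T$ from the middle dart onwards. There are at most $3\sqrt R$ such routes. Fix one. The other routes with the same first dart have distinct last darts. At most two of these are ends of $T$, and the rest lie in $X$ independently with probability at most $p$. Since $T'$ must also be marked, the expected number of such active $T'$ is at most
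$$3\sqrt R\,(pR+2)^2q=O(1/\sqrt R).$$

Finally, $O(\ell)$ darts are incident to vertices within distance $1$ of $T$. Each dart lies on at most $\ell R$ routes, and each route belongs to at most $R^2$ tripods. A tripod having no end in common with $T$ is active with conditional probability $p^3q=O(R^{-4})$. So the expected number of active tripods violating c) with $T$ is $O(\ell^2/R)$.

Thus the expected number of bad tripods is $O(N/\sqrt R+N\ell^2/R)$. Fix $h$ so that it is at most $N/200$. Then with probability at least $3/4$ there are at most $N/36$ bad tripods.

\medskip
\textbf{The hypergraph.} For large $N$ there is an outcome in which all four events above occur. Remove the ends of the bad tripods from $X$ to get a set $X'$ of size $N'\geq N/3-N/12=N/4$. Let $\hyp$ be the hypergraph on $X'$ which has one edge, namely the set of ends, for each active tripod with all ends in $X'$. These tripods satisfy a), b) and c). Moreover, $\hyp$ has at most $16\lambda N'$ edges and $\alpha(\hyp)\leq aN$.

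To estimate $i(\hyp)$ put $j=\lfloor N/(64\sqrt\lambda)\rfloor$, so that $j\leq N'/(16\sqrt\lambda)$. A uniformly random $2j$-subset of $X'$ contains on average at most
$$16\lambda N'(2j/N')^3\leq j/2$$
edges. Hence at least half of the $2j$-subsets contain at most $j$ edges, and each of those contains an independent $j$-set. Double counting gives
$$i(\hyp)\geq\frac12\binom{N'}{2j}\Big/\binom{N'-j}{j}=\frac12\binom{N'}{j}\Big/\binom{2j}{j}\geq\frac12\Big(\frac{N'}{2j}\Big)^j\geq\frac12\big(8\sqrt\lambda\big)^j.$$
By \eqref{eq:constants} we get $\ln i(\hyp)\geq3aN-O(1)$. Since $\ln6<2$, for large $N$ Lemma \ref{lem:chebyshev} provides a set $W\subset X'$ with $|Z(B_\hyp(W))|\geq e^{aN}$.

In particular $B_\hyp(W)$ has no isolated vertex, so $W$ is exactly the set of ends of the active tripods with all ends in $W$. By Lemma \ref{lem:tripods} the union $F$ of these tripods is an induced expansion of $B_\hyp(W)$. Corollary \ref{cor:expansion} gives $|Z(F)|\geq e^{aN}\geq e^{3apn}$.
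\end{proof}

\section{Applications to the decycling number}
\label{sect:applications}

To pass from an arbitrary graph to a cubic one we use a step from Simonovits' proof \cite{Sim} of the Erd\H{o}s--P\'osa theorem. We include the argument.

\begin{lemma}
\label{lem:subcubic}
Let $H'$ be a maximal, possibly empty, subgraph of $H$ with all degrees equal to $2$ or $3$, and let $U$ be the set of its vertices of degree $3$. Then $\tau(H)\leq|U|+2\nu(H)$.
\end{lemma}
\begin{proof}
By maximality every cycle of $H$ meets $H'$. Also, no two distinct vertices of $H'\setminus U$ are joined by a path whose edges and inner vertices lie outside $H'$. It follows that a cycle of $H\setminus U$ is either a component of $H'$ or meets $H'$ in a single vertex. It also follows that two cycles of the second kind which meet $H'$ in different vertices are disjoint. Thus the cycles of each kind can be met by at most $\nu(H)$ vertices.
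\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Take $\ell,n_0,c$ from Proposition \ref{prop:robust} for $\Delta=3$, and put
$$C=\max\big(n_0,\ 2(4\ell+1)3^{2\ell+1}\big).$$
Let $H'$ and $U$ be as in Lemma \ref{lem:subcubic}, and write $n=|U|$ and $\nu=\nu(H)$.

Suppose first that $n\leq C\nu$, so that $\tau(H)\leq(C+2)\nu$. Take $\nu$ disjoint cycles of $H$ and subdivide each of their edges into three. By Example \ref{ex:subdivide} the resulting graph has $|Z|=2^\nu$.

Now suppose that $n>C\nu$. Then $H'$ is nonempty, so $\nu\geq1$ and $n\geq n_0$. Also $\tau(H)\leq2n$. Discard the cycle components of $H'$ and suppress the vertices of degree $2$. We obtain a cubic multigraph $Q$ on $U$ with at most $\nu$ disjoint cycles.

A maximal family of disjoint cycles of length at most $4\ell+1$ in $Q$ covers at most $(4\ell+1)\nu$ vertices, and these vertices meet all such cycles. If the ball of radius $2\ell$ around $v$ is not a tree, then it contains one of these vertices. This happens for at most $(4\ell+1)3^{2\ell+1}\nu\leq n/2$ vertices $v$. So at least half of the darts of $Q$ are clean, and $Q$ has a simple subgraph $F$ with $|Z(F)|\geq2^{cn}\geq2^{c\tau(H)/2}$.

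The graph $H$ contains a subdivision of $F$. Subdivide it further until each edge of $F$ has become a path of length $1$ modulo $3$, and apply Example \ref{ex:subdivide}.
\end{proof}

Neither taking subgraphs nor subdividing increases $\nu$. Together with \eqref{eq:decycling} this reduces Engstr\"om's problem, in any class closed under these operations, to the Erd\H{o}s--P\'osa problem for that class.

\begin{corollary}
\label{cor:classes}
Let $\mathcal{C}$ be a nonempty class of graphs closed under subgraphs and subdivisions. Let $\beta_{\mathcal C}(k)$ and $\tau_{\mathcal C}(k)$ be the maxima of $\betti(G)$ and $\tau(G)$ over $G\in\mathcal C$ with $\nu(G)\leq k$. Then, with the constant $c$ of Theorem \ref{thm:converse},
$$c\,\tau_{\mathcal C}(k)\leq\log_2\beta_{\mathcal C}(k)\leq\tau_{\mathcal C}(k).$$
\end{corollary}

For the class of all graphs Erd\H{o}s and P\'osa \cite{EP} proved $\tau_{\mathcal C}(k)=\Theta(k\log k)$, so we already obtain $\beta(k)=k^{\Theta(k)}$.

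\section{Random cubic graphs}
\label{sect:cubic}

We now prove Theorem \ref{thm:main}, using the configuration model \cite{Bol}. Take $2m$ vertices with three half-edges each, and let $G_m$ be the multigraph given by a uniformly random perfect matching of the $6m$ half-edges. An independent set of $G_m$ is one which spans no edge and no loop. If we delete the vertices with loops and merge parallel edges, we get a simple graph with the same independent sets, maximum degree at most $3$ and no more disjoint cycles.

\begin{lemma}
\label{lem:mean}
Let $\varphi(z)=(1+z)^3-8$ and $f(z)=\varphi(z)^2/(64z^3)$, and let $a_m$ be the constant term of $f^m$. Then $|\EE\,Z(G_m)|\geq|a_m|$.
\end{lemma}
\begin{proof}
A set of $j$ vertices is independent when its $3j$ half-edges lie in different pairs. This has probability
$$2^{3j}\binom{3m}{3j}\Big/\binom{6m}{3j}=8^j\binom{6m-3j}{3m}\Big/\binom{6m}{3m}.$$
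Therefore
$$\binom{6m}{3m}\EE\,Z(G_m)=\sum_j\binom{2m}{j}(-8)^j\,[z^{3m}](1+z)^{6m-3j}=[z^{3m}]\varphi(z)^{2m}=64^ma_m,$$
and $\binom{6m}{3m}\leq64^m$.
\end{proof}

\begin{lemma}
\label{lem:saddle}
Among any two consecutive sufficiently large integers there is one, $m$, with $|a_m|\geq1.05^m$.
\end{lemma}
\begin{proof}
We use the saddle point method, see \cite[Chapter VIII]{FS}. The derivative of $f$ vanishes where $2z\varphi'(z)=3\varphi(z)$. After substituting $z=2u-1$ this equation becomes $u^3-u^2+1=0$. Let $u\approx0.87744+0.74486\,i$ be its root in the upper half-plane and put $z_0=2u-1=re^{i\theta_0}$. Then
$$z_0\approx0.75488+1.48972\,i,\qquad r^2\approx2.78912,\qquad|\varphi(z_0)|\approx17.70,$$
and
$$f(z_0)=\frac{(u^2-2)^2}{(2u-1)^3}\approx-0.1496+1.0401\,i,\qquad|f(z_0)|\approx1.0508.$$

We claim that on the circle $|z|=r$ the modulus of $f$ is largest exactly at $z_0$ and $\overline{z_0}$, and that these maxima are nondegenerate. Since $\varphi(z)=(z-1)(z^2+4z+7)$, on this circle we have, with $t=\operatorname{Re}z$,
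$$|\varphi(z)|^2=(r^2+1-2t)\big(28t^2+(8r^2+56)t+r^4+2r^2+49\big).$$
This cubic in $t$ begins with $-56t^3+(12r^2-84)t^2$, so its two critical points have sum $(r^2-7)/7<0$. One of them is $t_0=\operatorname{Re}z_0>0$, because $f'(z_0)=0$ and $\sin\theta_0\neq0$. Thus $t_0$ is the larger critical point and a nondegenerate local maximum. The only other candidate for the maximum on $[-r,r]$ is $t=-r$, where $|\varphi(-r)|<9$. This proves the claim.

Consequently, near $\theta_0$ we have
$$f(re^{i\theta})=f(z_0)\exp\big(-\kappa(\theta-\theta_0)^2+O(|\theta-\theta_0|^3)\big),\qquad\operatorname{Re}\kappa>0,$$
and the conjugate expansion holds near $-\theta_0$. Laplace's method applied to $a_m=\frac1{2\pi}\int_{-\pi}^{\pi}f(re^{i\theta})^m\,d\theta$ gives
$$a_m=\frac{|f(z_0)|^m}{\sqrt{\pi m}}\Big(\operatorname{Re}\big(\kappa^{-1/2}e^{im\psi}\big)+o(1)\Big),\qquad\psi=\arg f(z_0).$$
As $\psi$ is not a multiple of $\pi$, the larger of the absolute values of this real part at two consecutive integers is bounded away from zero. Since $|f(z_0)|>1.05$, the lemma follows.
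\end{proof}

It remains to bound the probability of having many disjoint cycles.

\begin{lemma}
\label{lem:cycles}
For all $k,m\geq1$ we have
$$\PP\big(\nu(G_m)\geq k\big)\leq12m\,2^m\,\frac{(1+\ln2m)^k}{k!}.$$
\end{lemma}
\begin{proof}
Consider ordered $k$-tuples of disjoint cycles of lengths $l_1,\ldots,l_k$ with sum $L\leq2m$. Choosing the vertices in order, and an entering and a leaving half-edge at each, we see that the expected number of such tuples is
$$\prod_{i=1}^k\frac1{2l_i}\ \prod_{j=0}^{L-1}\frac{6(2m-j)}{6m-1-2j}.$$
Since $\prod_{j<L}(6m-1-2j)\geq\frac1{6m}\prod_{j<L}(6m-2j)$, the second product is at most $6m\prod_{j<L}w(j/m)$, where $w(x)=3(2-x)/(3-x)$. The function $w$ decreases on $[0,2]$, with $w(0)=2$ and $w(3/2)=1$. Hence
$$\sum_{j<L}\ln w(j/m)\leq\ln2+m\int_0^{3/2}\ln w(x)\,dx=(m+1)\ln2,$$
and the second product is at most $12m\,2^m$. The sum of the first product over all $l_1,\ldots,l_k\leq2m$ is at most $(1+\ln2m)^k$. Finally, if $\nu(G_m)\geq k$ then there are at least $k!$ tuples.
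\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:mean} and \ref{lem:saddle} we can choose $m=\frac47k\log_2k+O(1)$ so that
$$|\EE\,Z(G_m)|\geq1.05^m\geq2^{0.0703m}.$$
For this $m$ we have $k!=2^{(7/4+o(1))m}$ and $(1+\ln2m)^k=2^{o(m)}$. Lemma \ref{lem:cycles} gives
$$\PP\big(\nu(G_m)\geq k\big)\leq2^{(-3/4+o(1))m}.$$
Every graph with at most $n$ vertices has total Betti number at most $4^{n/5}$ \cite[Thm.~1.1]{Ada2}, so always $|Z(G_m)|\leq2^{4m/5}$. The outcomes with $\nu(G_m)\geq k$ therefore contribute at most $2^{(0.05+o(1))m}$ to the mean, in absolute value.

It follows that for large $k$ some outcome with fewer than $k$ disjoint cycles satisfies
$$|Z(G_m)|\geq\tfrac12\cdot2^{0.0703m}\geq k^{k/25},$$
where we used $0.0703\cdot\frac47>\frac1{25}$. Pass to the associated simple graph and replace each edge by a path of length $4$. The result is bipartite, has maximum degree at most $3$ and has fewer than $k$ disjoint cycles. By Example \ref{ex:subdivide} it has the same value of $|Z|$.
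\end{proof}

\begin{remark}
Theorem \ref{thm:main} determines the order of $\log\beta(k)$. We do not know whether $\log\beta(k)/(k\log k)$ has a limit, and we do not expect either of the constants $0.04$ and $1.39$ to be optimal. Also, the proof estimates only the mean of $Z(G_m)$. It does not show that $|Z(G_m)|$ is exponentially large for a typical cubic graph.
\end{remark}

\end{document}
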